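\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\DT}{DT}
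\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Twined Donaldson--Thomas invariants]{Twined Donaldson--Thomas invariants of abelian threefolds and $\mathrm{K3}\times E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a K3 or abelian surface with a symplectic automorphism $g$ of finite order, and let $E$ be an elliptic curve. We compute the trace of $g$ in the reduced Donaldson--Thomas theory of $S\times E$, for all invariant curve classes which are primitive on $S$. Under a coprimality condition, which cannot be dropped, the traces are the Fourier coefficients of the reciprocal of the Borcherds lift of the twined elliptic genera of $S$. This proves the Donaldson--Thomas form of Sen's formula for the twisted index of dyons. For K3 surfaces it is an equivariant version of the Igusa cusp form theorem, and the traces are values of virtual characters of the Mathieu group $M_{24}$.

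For the proof we determine the rank one theory of the orbifolds $[S/G]\times E$ by a non-commutative deformation. We then prove an identity between genus two theta series and Borcherds products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Oberdieck, Piyaratne and Toda \cite{OPT} defined reduced Donaldson--Thomas invariants for Calabi--Yau threefolds with an action of an abelian variety. For abelian threefolds they compared the invariants of the classes $v$ and $g_*v$, where $g$ is a symmetry of the derived category.

An automorphism $g$ which fixes $v$ imposes no relation between these numbers. Instead it acts on the moduli space and on the vanishing cycle cohomology which underlies the invariant. This raises a finer question: \emph{what is the character of this action?}

In string theory the character is called a twisted index. For symplectic automorphisms of the first factor of $\mathrm{K3}\times T^2$ and $T^4\times T^2$, Sen \cite{Sen} derived by physical arguments that it is a Fourier coefficient of a meromorphic Siegel modular form. Cheng \cite{Ch} related these forms to Mathieu moonshine. For the identity of a K3 surface the corresponding statement in geometry is the Igusa cusp form conjecture, proven by Oberdieck, Pixton and Shen \cite{OPi,OS}.

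We prove the formula for curve counting invariants, for all orders of $g$ and for both types of surfaces. We follow the moonshine literature and call the traces \emph{twined} invariants.

\subsection{Twined Donaldson--Thomas invariants}\label{intro:def}
Let $S$ be a projective K3 or abelian surface, and let $g$ be a symplectic automorphism of $S$ of order $N\geq2$. If $S$ is abelian we assume that $g$ fixes the origin. Let $E$ be an elliptic curve and set
\[ X=S\times E,\qquad \A=\Aut^0(X)\times\Pic^0(X). \]
Let $\beta\in H^2(S,\BZ)$ be a primitive, effective and $g$-invariant class. For $d,n\in\BZ$ let
\[ M=\Hilb^n(X,(\beta,d))\times\Pic^0(X) \]
be the moduli space of torsion free sheaves with Chern character $(1,0,-\beta-d[E],-n)$. The reduced invariant is the integral of the Behrend function over $[M/\A]$ with respect to the Euler characteristic $e(-)$.

The Behrend function is the pointwise Euler characteristic of the perverse sheaf of vanishing cycles $\phi$ on $M$. In Section~\ref{sec:twined} we construct a $g$-equivariant orientation of $M$, which makes $\phi$ equivariant. For $x\in M^g$ let
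\[ \nu_g(x)=\sum_i(-1)^i\tr\big(g\,|\,\CH^i(\phi)_x\big). \]
The \emph{twined Donaldson--Thomas invariant} is
\[ \DT^g_{n,(\beta,d)}=\int_{[M^g/\A^g]}\nu_g\ \mathrm{d}e . \]
For a K3 surface it is the trace of $g$ on the vanishing cycle cohomology of a slice of the $\A$-action, divided by the degree of the slice, see Remark~\ref{rmk:slice}.

\subsection{Borcherds products}
Write the twined elliptic genera of $S$ as
\[ \Ell(S,g^j)=\sum_{m\geq0}\sum_{r\in\BZ}c_{g^j}(m,r)\,q^mp^r . \]
Explicit formulas are given in Section~\ref{sec:Bor}. Let $a=e(S)/24\in\{0,1\}$. Set
\[ u_g(p)=\frac{p}{(1-p)^2}\qquad\text{or}\qquad
u_g(p)=\frac{(1-\zeta p)(1-\zeta^{-1}p)}{|1-\zeta|^2\,(1-p)^2} \]
in the K3 and abelian case respectively, where $\zeta^{\pm1}$ are the eigenvalues of $g$ on $H^1(\CO_S)$. Define $\Phi_g$ by
\begin{equation}\label{Phi}
\frac1{\Phi_g}=\frac{u_g(p)}{(qt)^{a}}\,
\exp\Bigg(\sum_{j\geq1}\frac1j\sum_{\substack{l,m\geq0\\(l,m)\neq(0,0)}}\sum_{r\in\BZ}c_{g^j}(lm,r)\,(q^lp^rt^m)^j\Bigg).
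\end{equation}
It is a meromorphic Siegel modular form of genus $2$ and level $N$. For the identity of a K3 surface the same formula defines the Igusa cusp form $\chi_{10}$.

Let $\dv(\beta)$ be the positive generator of the ideal $\beta\cdot H^2(S,\BZ)^g\subset\BZ$. The following is our main result.

\begin{thm}\label{thm:main}
If $\gcd(N,n,\dv(\beta))=1$, then
\[ \DT^g_{n,(\beta,d)}=(-1)^{n+1}\Coeff_{q^{d-a}\,p^n\,t^{\beta^2/2}}\left(\frac{1}{\Phi_g}\right). \]
\end{thm}

The hypothesis holds for all $n$ if $\dv(\beta)=1$. In particular it always holds for the involution $-1$ of an abelian surface. Its geometric meaning, and an example showing that it is needed, are given in Remark~\ref{rmk:gcd}.

If $S$ is a K3 surface, then $g$ determines a conjugacy class in $M_{24}$ \cite{Mu2}. The function $\Ell(S,g)$ is the twining genus attached to this class by Mathieu moonshine \cite{CH}, and the coefficients of the twining genera are virtual characters of $M_{24}$ \cite{Gan}. Since \eqref{Phi} is then the character of a graded symmetric algebra, we obtain the following.

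\begin{cor}
There are virtual representations $V_{n,h,d}$ of $M_{24}$ such that
\[ \DT^g_{n,(\beta,d)}=\tr\big(g\,|\,V_{n,h,d}\big) \]
for every K3 surface $S$ and all $g,\beta,n$ as in Theorem~\ref{thm:main} with $\beta^2=2h-2$.
\end{cor}

Earlier work on such traces concerns the surface itself, which corresponds to $d=0$. We refer to the conjectures of Cheng, Duncan, Harrison and Kachru \cite{CDHK} and the results of Zhan \cite{Zh}. Bryan and Oberdieck \cite{BO} studied a different problem, the untwined invariants of the free quotients $(\mathrm{K3}\times E)/\BZ_N$. Their conjecture involves the expansion of $\Phi_g$ at another cusp.

We do not treat sheaves of higher rank, imprimitive $\beta$, or autoequivalences of $D^b(S)$ which are not induced by automorphisms.

\subsection{Orbifolds}\label{intro:orb}
More generally, let $G\neq1$ be a finite group of symplectic automorphisms of $S$ which fixes $\beta$, and also the origin if $S$ is abelian. We assume $\rk H^2(S,\BZ)^G\geq4$. This holds for all cyclic groups.

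Let $\Lambda=K^0(S)$ and $\Lambda'=K^0_G(S)$ be the topological $K$-groups with their Mukai pairings, and let $\For:\Lambda'\to\Lambda$ be the forgetful map. The sheaves in $M$ have class $Q\boxtimes[\CO_E]+P\boxtimes[\pt]$, where
\[ Q=[\CO_S]-d[\pt],\qquad P=-(0,\beta,n). \]
We have
\begin{equation}\label{Gram}
Q^2/2=d-a,\qquad\langle Q,P\rangle=n,\qquad P^2=\beta^2 .
\end{equation}
For lifts $Q',P'\in\Lambda'$ of $Q,P$, let $M(Q',P')$ be the moduli space of $G$-equivariant torsion free sheaves on $X$ of class $Q'\boxtimes[\CO_E]+P'\boxtimes[\pt]$. With $\nu$ the Behrend function, set
\[ \DT(Q',P')=\int_{[M(Q',P')/(E\times\widehat E)]}\nu\ \mathrm{d}e . \]
These are the reduced rank one invariants of the orbifold $[S/G]\times E$. No condition is placed on the representations which occur along the orbifold locus.

\begin{thm}\label{thm:orb}
For all lifts $Q',P'$ we have
\[ \DT(Q',P')=(-1)^{\langle Q',P'\rangle+1}\Coeff_{q^{Q'^2/2}\,p^{\langle Q',P'\rangle}\,t^{P'^2/2}}\left(\frac1{\chi_{10}}\right). \]
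\end{thm}

Theorem~\ref{thm:orb} determines $\DT^g_{n,(\beta,d)}$ without any coprimality condition, see Corollary~\ref{cor:theta}. Fixed loci in moduli spaces on the surface $S$ were studied in \cite{BeO,BG,KMO,Pie}, and invariant curves for involutions in \cite{BP}.

\subsection{Idea of the proof of Theorem~\ref{thm:main}}
Let $G=\langle g\rangle$. The proof has four steps.
\begin{enumerate}
\item[(i)] The function $\nu_g$ is the Behrend function of $M^g$ up to an explicit sign. Hence $\DT^g$ is a signed sum of the invariants $\DT(Q',P')$.
\item[(ii)] Equivariant sheaves on $S$ are modules over an order on $S/G$. After a Morita equivalence which depends on $(Q',P')$, the order deforms together with these classes to a smooth K3 surface. This gives Theorem~\ref{thm:orb} without any wall-crossing.
\item[(iii)] Summing over the lifts gives a coefficient of $\Theta_{x,y}/\chi_{10}$. Here $\Theta_{x,y}$ is a genus two theta series of the definite lattice $\ker(\For)$.
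\item[(iv)] We compare $\Theta/\chi_{10}$ with a vector valued form induced from $1/\Phi_g$. Both have negative weight, so it suffices to compare their poles. A genus one identity and a lemma on the Weil representation show that the poles of the relevant components agree.
\end{enumerate}

\subsection{Plan of the paper}
Section~\ref{sec:twined} contains step (i) and Section~\ref{sec:orb} contains step (ii). In Section~\ref{sec:Bor} we collect the properties of $\Phi_g$. In Section~\ref{sec:theta} we carry out steps (iii) and (iv).

\subsection{Conventions}
All schemes are over $\BC$. We write $\e(x)=e^{2\pi ix}$ and
\[ \Omega=\begin{pmatrix}\tau&z\\z&\sigma\end{pmatrix},\qquad q=\e(\tau),\quad p=\e(z),\quad t=\e(\sigma). \]
Meromorphic Siegel forms are expanded in the region $|q|,|t|\ll|p|<1$. We let $\eta$ be the Dedekind function and $\Delta=\eta^{24}$. The Mukai pairing is $-\chi$ on $\Lambda$, and the $G$-invariant part of $-\chi$ on $\Lambda'$.

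\section{Twined Donaldson--Thomas invariants}\label{sec:twined}

\subsection{Setup}
Let $G$ be as in Section~\ref{intro:orb}. Let $\pi:S\to\overline S=S/G$ be the quotient and let $f:Y\to\overline S$ be the minimal resolution. Then $Y$ is a K3 surface. The exceptional curves span a root lattice $R\subset\NS(Y)$ of rank at least $8$.

The McKay correspondence \cite{KV,BKR} is an equivalence
\[ \Xi:D^b_G(S)\to D^b(Y) \]
which is linear over $\overline S$ and is given by descent over the smooth locus of $\overline S$. It takes equivariant vector bundles to vector bundles. It induces isomorphisms on topological $K$-theory. Hence $\Lambda'$ is even and unimodular of signature $(4,20)$, and $K^1_G(S)=0$. In particular every class in $K^0_G(X)$ has the form $Q'\boxtimes[\CO_E]+P'\boxtimes[\pt]$.

In the rest of this section let $G=\langle g\rangle$, and set
\[ \epsilon=\det\big(1-g\,|\,H^1(S,\BZ)\big). \]
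For a K3 surface $\epsilon=1$. The group $\A^g$ is the product of $E\times\widehat E$ and a group of order $\epsilon^2$. An invariant simple sheaf has $N$ linearizations, so
\begin{equation}\label{cover}
\coprod_{Q',P'}M(Q',P')\to M^g
\end{equation}
is an \'etale cover of degree $N$.

\subsection{An equivariant orientation}
The scheme $M$ has a d-critical structure \cite{BBJ}. It is $G$-invariant because $G$ preserves the volume form of $X$. Let $\CI$ be the product of the universal ideal sheaf and the Poincar\'e bundle, the latter normalized at a fixed point of $X$. It is a $G$-equivariant universal sheaf on $M\times X$.

For $A,B\in K_G^0(M\times X)$ let $\chi(A,B)\in K^0_G(M)$ be the pushforward of $A^\vee\otimes B$. By Serre duality $\chi(B,A)=-\chi(A,B)^\vee$. An orientation is a square root of the virtual canonical bundle, whose underlying topological bundle is $\det\chi(\CI,\CI)$.

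\begin{lem}\label{lem:V}
There is a class $V\in K^0_G(M)$ with $\chi(\CI,\CI)=V-V^\vee$ whose fiber at the image of any point of $M(Q',P')$ is the virtual representation $\chi(Q',P')$.
\end{lem}

\begin{proof}
Write $E=S^1\times S^1$. Let $A$ be the pullback of $\CI$ by the retraction of $E$ onto $S^1\times\{0\}$, and let $B=\CI-A$.

The pushforward along a circle factor of a class pulled back from the other factors vanishes. Hence $\chi(A,A)=0$. The class $B$ vanishes over every annulus $S^1\times I$, and two such annuli cover $E$. Hence $B^\vee\otimes B=0$. It follows that $V=\chi(A,B)$ satisfies the first claim.

At a fixed point we have $A=Q'\boxtimes[\CO_E]$ and $B=P'\boxtimes[\pt]$, up to a common character of $G$. This gives the second claim.
\end{proof}

Thus $\det V$ is an equivariant topological square root of the virtual canonical bundle. Its frame bundle is a double cover of a holomorphic one, so it is holomorphic, and algebraic by GAGA. Let $\phi$ be the $G$-equivariant perverse sheaf attached to this orientation in \cite[Theorem~6.9]{BBDJS}.

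\subsection{The local trace}
\begin{prop}\label{prop:local}
If $x\in M^g$ lies in the image of $M(Q',P')$, then
\[ \nu_g(x)=(-1)^{n-\langle Q',P'\rangle}\,\nu_{M^g}(x). \]
\end{prop}

\begin{proof}
Let $T=T_xM$. Embed a neighbourhood of $x$ equivariantly in a ball $U\subset T$. Choose a function $W$ on $U$ which represents the d-critical structure, and average it over $G$. By \cite[Proposition~2.7]{Joy} the pair $(U,W)$ is a critical chart near $x$. Moreover $M^g$ is the critical locus of $W|_{U^g}$.

For a virtual representation $Z$ of $G$ let $\mathrm{mov}(Z)=\dim Z-\dim Z^G$. Let $F$ be the Milnor fiber of $W$ at $x$. The Lefschetz number of $g$ on $F$ is $e(F^g)$, and $F^g$ is the Milnor fiber of $W|_{U^g}$. So the trace of $g$ on the stalk of the perverse sheaf of vanishing cycles of $W$ is
\[ (-1)^{\dim U}\big(1-e(F^g)\big)=(-1)^{\mathrm{mov}(T)}\nu_{M^g}(x). \]

The sheaf $\phi$ is the twist of this perverse sheaf by a $\mu_2$-torsor of isomorphisms $\det V\to K_U|_M$. On its fiber at $x$ the element $g$ acts by $\det(g\,|\,T+V_x)$. By Lemma~\ref{lem:V} we have $T^\vee-T=V_x-V_x^\vee$, so $T+V_x$ is self-dual. Its non-real eigenvalues therefore come in inverse pairs, and
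\[ \det(g\,|\,T+V_x)=(-1)^{\mathrm{mov}(T+V_x)}. \]
We conclude $\nu_g(x)=(-1)^{\mathrm{mov}(V_x)}\nu_{M^g}(x)$. Finally $\mathrm{mov}(V_x)=-n+\langle Q',P'\rangle$.
\end{proof}

In particular $\nu_g$ is constructible, $\A^g$-invariant and independent of the splitting of $E$. By \eqref{cover} we have
\begin{equation}\label{sum}
\DT^g_{n,(\beta,d)}=\frac1{N\epsilon^2}\sum_{Q',P'}(-1)^{n-\langle Q',P'\rangle}\DT(Q',P').
\end{equation}

\begin{rmk}\label{rmk:slice}
Let $S$ be a K3 surface. Choose an invariant line bundle $\CL$ on $S$ with $\delta=n+\beta\cdot\CL\neq0$. Let $\Sigma$ be a fiber of the $g$-invariant map
\[ \Hilb^n(X,(\beta,d))\to\Pic^{\delta}(E),\qquad Z\mapsto\det R\mathrm{pr}_{E*}(\CO_Z\otimes\CL). \]
Then $\Sigma\to[M/\A]$ is \'etale of degree $\delta^2$. The Lefschetz formula for automorphisms of finite order gives
\[ \sum_i(-1)^i\tr\big(g\,|\,H^i(\Sigma,\phi|_\Sigma)\big)=\int_{\Sigma^g}\nu_g\ \mathrm{d}e=\delta^2\,\DT^g_{n,(\beta,d)}. \]
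\end{rmk}

\begin{rmk}\label{rmk:gcd}
The hypothesis of Theorem~\ref{thm:main} ensures that every $g$-invariant $E$-orbit in the Hilbert scheme is fixed pointwise. Indeed, $E$ acts freely since $\beta$ is primitive. So if $gZ=Z+s$ with $s\in E$, then the order $m$ of $s$ divides $N$. Every $b\in H^2(S,\BZ)^g$ is the class of an equivariant topological line bundle $\CL$, see Section~\ref{subsec:lattice}. The pushforward of $\CO_Z\otimes\CL$ to $E$ is equivariant for translation by $s$. Hence $m$ divides its degree $n+\beta\cdot b$.

The hypothesis cannot be omitted. Let $g$ be translation by a $2$-torsion section of an elliptic K3 surface with zero section $C$. Take $\beta=C+gC$ and $(d,n)=(0,2)$. The Hilbert scheme is $E\times E$ and its fixed locus is the diagonal, so $\DT^g=\pm1$. However $1/\Phi_g$ has no term $t^{-2}$.
\end{rmk}

\section{Donaldson--Thomas invariants of orbifolds}\label{sec:orb}

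\subsection{Review of $\mathrm{K3}\times E$}
We use two known results.

\begin{thm}[\cite{OPi,OS,Ob}]\label{thm:Igusa}
Let $Y$ be a projective K3 surface and let $\beta'\in\NS(Y)$ be primitive and of positive degree. The reduced invariant of $Y\times E$ in class $(1,0,-\beta'-d'[E],-n')$ is
\[ (-1)^{n'+1}\Coeff_{q^{d'-1}p^{n'}t^{\beta'^2/2}}\big(1/\chi_{10}\big). \]
\end{thm}

If $d'<0$ or $\beta'^2<-2$, both sides vanish. In the second case this is because $\beta'$ deforms to a class which is not effective.

\begin{prop}[\cite{HP,Beh}]\label{prop:def}
Let $\CY\to T$ be a smooth projective family of K3 surfaces over a smooth connected base. Consider the relative moduli space of simple complexes of a fixed class on $\CY\times E$ without negative self-extensions. Let $\CM$ be an open $E\times\widehat E$-invariant subspace which is proper over $T$ and on which the stabilizers are finite. Then
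\[ \int_{[\CM_s/(E\times\widehat E)]}\nu\ \mathrm{d}e \]
is independent of $s\in T$.
\end{prop}

Indeed, the quotient carries a symmetric perfect obstruction theory over $T$, and the degree of the virtual class of the fibers is constant. This is \cite[Theorems~1.6 and~1.8]{HP}, in the form for open substacks proven in the body of that paper. The degree equals the weighted Euler characteristic by \cite{Beh}. In our applications a slice as in Remark~\ref{rmk:slice} presents each fiber as the quotient of a projective scheme by a finite group.

\subsection{Simple generators}
Let $H\in\Pic(Y)$ be the pullback of an ample line bundle on $\overline S$. We call an equivariant vector bundle $\CW$ on $S$ a \emph{generator} if its fiber at each point contains all irreducible representations of the stabilizer. For a generator $\CW$ let
\[ \CV=\Xi(\CW),\qquad\CA_0=\pi_*\cEnd(\CW)^G=Rf_*\cEnd(\CV). \]
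By Morita theory $\pi_*\cHom(\CW,-)^G$ is an equivalence from equivariant coherent sheaves on $S$ to coherent $\CA_0$-modules. Under $\Xi$ it becomes the functor $Rf_*\cHom(\CV,-)$. So $\CV$ is a tilting bundle relative to $f$.

\begin{lem}\label{lem:gen}
Let $\lambda\in\NS(Y)$, and let $Z\subset\NS(Y)_\BQ$ be a finite union of proper subspaces containing $H$. There is a generator $\CW$ such that $\CV=\Xi(\CW)$ is simple and
\[ c_1(\CV)-\rk(\CV)\lambda\notin Z. \]
\end{lem}

\begin{proof}
Equivariant vector bundles generate the Grothendieck group of $D^b_G(S)$. Hence the classes $c_1-\rk\cdot\lambda$ of their images form a Zariski dense semigroup in $\NS(Y)_\BQ$. Adding $\CO_S\otimes\BC[G]$ makes any bundle a generator of rank at least $2$. So we can satisfy the second condition.

To make $\CV$ simple we use an elementary transformation, in the manner of de Jong \cite{dJ}. Let $C\in|mH|$ be a smooth connected curve disjoint from the exceptional locus. Take $m$ so large that $\End(\CV)\to\End(\CV|_C)$ is injective. A non-scalar endomorphism is then non-scalar at a general point of $C$. Hence there are distinct points $c_1,\dots,c_l\in C$ and hyperplanes in the fibers $\CV_{c_i}$ such that only scalar endomorphisms preserve all of them.

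For a line bundle $\CL$ on $C$ of large degree there is a surjection $\CV\to\CL$ whose kernels at the $c_i$ are these hyperplanes. Its kernel $\CV_1$ is locally free. For large degree also
\[ \Ext^1(\CL,\CV)=H^0(C,\CV(C)\otimes\CL^{-1})=0. \]
So every endomorphism of $\CV_1$ extends to $\CV$. The extension preserves the hyperplanes and is therefore scalar.

Since $C$ lies over the smooth locus of $\overline S$, the bundle $\CV_1$ again comes from a generator. Its first Chern class is $c_1(\CV)-mH$, so the second condition still holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orb}}
\noindent\textbf{Step 1.} We may assume that $\beta$ is not proportional to the class on $S$ induced by $H$. This is clear if $\rk\NS(S)^G\geq2$. Otherwise $\beta$ is ample. Since $\rk H^2(S,\BZ)^G\geq4$, the triple $(S,G,\beta)$ moves in a family with non-constant periods. The fibers with $\rk\NS^G\geq2$ are dense in this family. We apply Proposition~\ref{prop:def} to the family of resolutions $Y$ and the image under $\Xi$ of the relative moduli space. It shows that $\DT(Q',P')$ is constant.

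\medskip
\noindent\textbf{Step 2.} The kernel of $\For$ is rationally spanned by classes of sheaves of finite length, so $Q'$ and $P'$ are algebraic. Write
\[ \Xi(Q')=L\otimes([\CO_Y]-d'[\pt]),\qquad\Xi(P')=-L\otimes(0,\beta',n') \]
with $L\in\Pic(Y)$. Then
\begin{equation}\label{Gram'}
Q'^2/2=d'-1,\qquad\langle Q',P'\rangle=n',\qquad P'^2=\beta'^2 .
\end{equation}
On classes of rank zero, $c_1\circ\For\circ\,\Xi^{-1}$ factors through a homomorphism $H^2(Y,\BZ)\to H^2(S,\BZ)$. It kills $R$ and sends $\beta'$ to $\beta$. Hence $\beta'$ is primitive and $\beta'\cdot H>0$. By Step 1 the span of $H$ and $\beta'$ contains no root of $R$.

There are finitely many roots in $R$, and $\rk\NS(Y)\geq9$. By Lemma~\ref{lem:gen} we can therefore choose a generator $\CW$ with $\CV$ simple, and then an ample class $H'$, such that
\[ \Pi=\mathrm{Span}_\BQ\big(H,\ \beta',\ c_1(\CV\otimes L^{-1}),\ H'\big) \]
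contains no root of $R$. Equivalently, no $(-2)$-class in $\Pi$ is orthogonal to $H$.

\medskip
\noindent\textbf{Step 3.} Choose a projective family of K3 surfaces $\CY\to T$ over a smooth pointed curve with $\CY_0=Y$. We require that the four classes above extend to line bundles on $\CY$, and that $\NS(\CY_s)_\BQ=\Pi$ for very general $s$. We will shrink $T$ in the \'etale topology around $0$ as needed.

A multiple of $H$ defines a contraction $\mathbf f:\CY\to\overline\CY$ over $T$ whose central fiber is $f$. By Step 2 the class $H$ is ample on the very general fiber. So we may assume that $\mathbf f$ is an isomorphism over $T\setminus0$.

The bundle $\CV\otimes L^{-1}$ is simple and its determinant extends. The obstructions to extending it lie in the traceless part of $\Ext^2(\CV,\CV)$, which is zero \cite{Mu1}. Let $\widetilde\CV$ be an extension to $\CY$ and let
\[ \CA=\mathbf f_*\cEnd(\widetilde\CV). \]
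Since $R^1f_*\cEnd(\CV)=0$, the algebra $\CA$ is flat over $T$ with central fiber $\CA_0$. The bundle $\widetilde\CV$ is tilting relative to $\mathbf f$, because this holds on every fiber over $T$. We obtain an equivalence
\begin{equation}\label{tilt}
D^b(\CY\times E)\cong D^b(\overline\CY\times E,\ \CA\boxtimes\CO_E)
\end{equation}
which is compatible with base change and with the action of $E\times\widehat E$.

\medskip
\noindent\textbf{Step 4.} Consider torsion free $\CA\boxtimes\CO_E$-modules of rank $\rk\CV$ on the fibers over $T$. Let $\CM$ be the moduli space of those which correspond under \eqref{tilt} to complexes with Chern character $(1,0,-\beta'-d'[E],-n')$. These modules are simple at the generic point, hence stable. So $\CM$ is projective over $T$ by \cite[Theorem~4.7]{Sim}. Being a torsion free module is an open condition on complexes.

By Morita equivalence $\CM_0=M(Q',P')$. For $s\neq0$ the space $\CM_s$ is the moduli space of torsion free sheaves on $\CY_s\times E$ with Chern character $(1,0,-\beta'-d'[E],-n')$. The stabilizers in $E\times\widehat E$ are finite since $\beta,\beta'\neq0$. The claim follows from Proposition~\ref{prop:def}, Theorem~\ref{thm:Igusa} and \eqref{Gram'}. \qed

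\section{The Borcherds product}\label{sec:Bor}

\subsection{Setup}
From now on $G=\langle g\rangle$. Let $A_{m_i-1}$ be the types of the singular points of $\overline S$. The smooth locus of $\overline S$ has Euler characteristic $24-\sum_im_i$. Counting orbits gives
\begin{equation}\label{eta}
\begin{aligned}
\eta_g(\tau)&:=\eta(N\tau)^{24-\sum_im_i}\prod_i\eta(N\tau/m_i)\\
&\phantom{:}=q^a\exp\Big(-\sum_{j,l\geq1}e(S^{g^j})\,\frac{q^{jl}}{j}\Big).
\end{aligned}
\end{equation}
Let $k=\frac12\dim H^{1,1}(S)^G$, so that $\rk\Lambda^G=2k+4$. The possibilities are listed in Table~\ref{table}, see \cite{Nik,BG,Pie}. There $1^82^8$ stands for $\eta(\tau)^8\eta(2\tau)^8$, and so on. In every case $k\geq1$.

\begin{table}[ht]
\begin{tabular}{c|c|l|l|c|c}
$S$&$N$&singularities&$\eta_g$&$k$&$\epsilon^{-2}\prod m_i$\\\hline
K3&2&$8A_1$&$1^82^8$&6&$2^8$\\
&3&$6A_2$&$1^63^6$&4&$3^6$\\
&4&$4A_3+2A_1$&$1^42^24^4$&3&$2^{10}$\\
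&5&$4A_4$&$1^45^4$&2&$5^4$\\
&6&$2A_5+2A_2+2A_1$&$1^22^23^26^2$&2&$2^43^4$\\
&7&$3A_6$&$1^37^3$&1&$7^3$\\
&8&$2A_7+A_3+A_1$&$1^22^14^18^2$&1&$2^9$\\\hline
abelian&2&$16A_1$&$1^{16}2^{-8}$&2&$2^8$\\
&3&$9A_2$&$1^93^{-3}$&1&$3^5$\\
&4&$4A_3+6A_1$&$1^42^64^{-4}$&1&$2^{10}$\\
&6&$A_5+4A_2+5A_1$&$1^12^43^56^{-4}$&1&$2^63^5$
\end{tabular}
\medskip
\caption{Symplectic automorphisms of finite order.}\label{table}
\end{table}

Let $\Gamma_m=\Sp_{2m}(\BZ)$. Let $\Gamma_{m,0}(N)$ and $\Gamma^0_m(N)$ be the subgroups where the lower left, respectively upper right, block vanishes modulo $N$. Write
\[ n(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\gamma_c=J\,n\!\begin{pmatrix}0&c\\c&0\end{pmatrix}J^{-1}. \]
Let $\mathsf P\subset\Gamma_2$ be the group of transformations $\Omega\mapsto U\Omega U^t+B$. Let $\CH=\{z=0\}$. Its stabilizer is generated by $\Gamma_1\times\Gamma_1$ and the exchange of $\tau$ and $\sigma$. We need three facts.
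\begin{enumerate}
\item[(a)] $\Gamma_2=\bigcup_{c\geq0}\mathsf P\gamma_c(\Gamma_1\times\Gamma_1)$, see \cite{Gar}.
\item[(b)] $\Gamma_{2,0}(N)$ is generated by $\mathsf P$ and $\Gamma_{1,0}(N)\times1$, see \cite{AI}.
\item[(c)] The orbit $\Gamma_2\CH$ consists of all Humbert surfaces of discriminant $1$. The divisor of $\chi_{10}$ is twice this orbit, and
\[ \chi_{10}=(2\pi iz)^2\Delta(\tau)\Delta(\sigma)+O(z^4). \]
\end{enumerate}

\subsection{Modularity and zeros}
Let $\varphi_{-2,1}=p-2+p^{-1}+O(q)$ be the weak Jacobi form of weight $-2$ and index $1$. Let $\wp=\frac1{12}+\frac p{(1-p)^2}+O(q)$ be the Weierstrass function. Set $\varphi^{0,0}=\Ell(S)=e(S)\varphi_{-2,1}\wp$. For $(i,j)\neq(0,0)$ in $(\BZ/N)^2$ set
\[ \varphi^{i,j}(\tau,z)=\sum_{s}\varphi_{-2,1}(\tau,z)\big(\wp(\tau,z)-\wp(\tau,\alpha_s\tau+\alpha'_s)\big). \]
Here $s$ runs over the common fixed points of $g^i$ and $g^j$. These act on a common eigenline of $T_sS$ by $\e(\alpha_s)$ and $\e(\alpha_s')$. By the holomorphic Lefschetz formula $\varphi^{0,j}=\Ell(S,g^j)$.

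The next result is essentially known, see \cite{DJS,Sen}, and \cite{PV,WW} for K3 surfaces. We derive the form we need from Borcherds' theorem.

\begin{prop}\label{prop:Bor}
\begin{enumerate}
\item[(i)] $\Phi_g$ is a meromorphic modular form of weight $k$ for $\Gamma_{2,0}(N)$ with a unitary character. As a function it is invariant under $\mathsf P$.
\item[(ii)] The divisor of zeros of $\Phi_g$ is twice the orbit $\Gamma_{2,0}(N)\CH$.
\item[(iii)] $\Phi_g=(2\pi iz)^2\eta_g(\tau)\eta_g(\sigma)+O(z^4)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\varphi^{i,j}|\gamma=\varphi^{(i,j)\gamma}$ for $\gamma\in\Gamma_1$. Hence the functions
\[ \frac1N\sum_j\e(-jl/N)\,\varphi^{i,j}=\sum_{m\geq0}\sum_{r}c^{i,l}(m,r)q^mp^r \]
form a Jacobi form of weight $0$ and index $1$ for the Weil representation of the lattice $U(N)$. By theta decomposition this is a modular form of weight $-1/2$ for $U\oplus U(N)\oplus\langle-2\rangle$. Its principal part consists of the coefficients $c^{i,l}(m,1)$ with $m<1/4$.

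The function $j\mapsto\varphi^{0,j}$ is the character of a graded virtual representation of $G$. Its coefficient of $q^0p$ is the character of $2-H^1(\CO_S)$, and $H^1(\CO_S)^G=0$. Moreover $c^{0,0}(0,0)=2k$.

For $i\neq0$ take $0<\alpha_s<1$ and let $w=\e(\alpha'_s)q^{\alpha_s}$. The term of $s$ is a power series in $w$ and $q/w$ with coefficients in $\BZ[p^{\pm1}]$. It equals
\[ 1-(p-2+p^{-1})\sum_{b\geq1}b\big(w^b+(q/w)^b\big)+O(q). \]
So $j\mapsto\varphi^{i,j}$ is again a virtual character, induced from the stabilizers of the fixed points of $g^i$. For $m<1$ its coefficient of $q^mp$ is minus an actual character.

Thus all $c^{i,l}(m,r)$ are integers, and the only positive coefficient in the principal part is $c^{0,0}(0,1)=2$.

The group $\Gamma_{2,0}(N)$ acts on the discriminant group by $(i,l)\mapsto(ui,u^{-1}l)$ with $u\in(\BZ/N)^\times$. It preserves our form since $\varphi^{ui,uj}=\varphi^{i,j}$. This equality is clear for $u=\pm1$. For $N=5,7,8$ it holds because the tangent weights at the fixed points form a Galois stable multiset \cite{Nik}.

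By \cite[Theorem~13.3]{Bor} we obtain a meromorphic form $\Phi$ of weight $k$ for $\Gamma_{2,0}(N)$ with a unitary character. Its zeros come from the coefficient $c^{0,0}(0,1)$. They are double and lie along the Humbert surfaces
\[ b_0\det\Omega+b_1\tau+b_2z+b_3\sigma+b_4=0,\qquad b_i\in\BZ, \]
of discriminant $1$ with $N\,|\,b_0$. By (a) and (c) such a surface lies in $\mathsf P\gamma_c\CH$ for some $c$, and then $c=|b_0|$. So $\Phi$ satisfies (ii).

Consider the cusp given by a primitive isotropic vector of $U(N)$. Up to a constant and a monomial, the product expansion of $\Phi$ at this cusp is
\[ \prod_{(m,m',r)>0}\ \prod_{l\in\BZ/N}\big(1-\e(l/N)q^mp^rt^{m'}\big)^{c^{0,l}(mm',r)}. \]
Taking logarithms shows $\Phi=Cq^{A}p^{B}t^{A'}\Phi_g$ for constants $C,A,B,A'$.

The product \eqref{Phi} is invariant under $p\mapsto p^{-1}$, so $B=0$. Since $\Ell(S,g^j)=e(S^{g^j})$ at $z=0$, formula \eqref{eta} gives (iii). Both $\eta_g$ and $q^A\eta_g$ are then modular of weight $k+2$ with a unitary character. Hence $A=0$, and likewise $A'=0$.

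Finally $\Phi_g$ is invariant under integral translations and under the reflections $z\mapsto-z$ and $\tau\leftrightarrow\sigma$. The conjugates of these reflections generate $\GL_2(\BZ)$. This completes (i).
\end{proof}

\section{Theta series}\label{sec:theta}

\subsection{The lattice of lifts}\label{subsec:lattice}
Let $K=\ker(\For)$, with the pairing $(-,-)=-\langle-,-\rangle$. Let $\iota:\Lambda\to\Lambda'$ be induction. It is adjoint to $\For$ and satisfies $\For\circ\,\iota=\sum_ig^i$. Hence lifts of classes $A,B\in\Lambda^G$ have the form
\[ A'=\iota(A)/N+\lambda,\qquad B'=\iota(B)/N+\mu \]
with $\lambda,\mu$ in the dual lattice $K^*$, and
\begin{equation}\label{split}
\langle A',B'\rangle=\langle A,B\rangle/N-(\lambda,\mu).
\end{equation}
The lattice $\Lambda^G$ has four positive directions. So $K$ is even and positive definite of rank $20-2k$. Let $D=K^*/K$, with quadratic form $\qq(x)=(x,x)/2\in\BQ/\BZ$.

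Let $\mathsf T$ be the kernel of $H^2_G(S,\BZ)\to H^2(S,\BZ)^G$. We have $H^1(S,\BZ)^G=0$ and $H^3(G,\BZ)=0$. The spectral sequence for equivariant cohomology therefore shows that this map is onto and that
\[ |\mathsf T|=|H^2(G,\BZ)|\cdot|H^1(G,H^1(S,\BZ))|=N\epsilon. \]
Restriction to the complement of the exceptional curves gives
\begin{equation}\label{HG}
H^2(Y,\BZ)/R\cong H^2_G(S,\BZ).
\end{equation}
Consequently the classes in $\Lambda'$ with zero rank and zero equivariant first Chern class are spanned by sheaves of finite length. Modulo $\iota[\pt]$ they form the lattice $R$.

\begin{lem}\label{lem:D}
\begin{enumerate}
\item[(i)] Sending $A$ to the coset $x(A)=\lambda+K$ defines an isomorphism $\Lambda^G/N(\Lambda^G)^*\cong D$. We have $\qq(x(A))=A^2/2N$. In particular $ND=0$ and $N\qq=0$.
\item[(ii)] $|D|=\epsilon^{-2}\prod_im_i$.
\item[(iii)] In each coset $x\in D$ the vectors of any given norm sum to zero.
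\end{enumerate}
\end{lem}

\begin{proof}
(i) Invariant topological line bundles lift to $\Lambda'$, and so does the class of a fixed point. Hence $\For(\Lambda')=\Lambda^G$. Since $\Lambda'$ is unimodular, the projection $\Lambda'\to K^*$ is onto. Its kernel consists of the vectors $\iota(A)/N$ with $A\in\Lambda^G_\BQ$ and $\langle A,\Lambda^G\rangle\subset N\BZ$. This gives the isomorphism. The formula for $\qq$ follows from \eqref{split}.

(ii) Let $\Lambda'_0=\For^{-1}(\BZ[\pt])$. By \eqref{HG} the lattice $\Lambda'_0/\BZ\iota[\pt]$ contains $R$ with index $N\epsilon$. It contains $K$ with index $N$, since $\For\iota[\pt]=N[\pt]$. Now compare discriminants.

(iii) The characters of $G$ act on $\Lambda'$ by tensor product, and this action preserves each coset. The sum of these operators is $\iota\circ\For$, which vanishes on $K$.
\end{proof}

For $x,y\in D$ define
\[ \theta_x(\tau)=\sum_{\lambda\in x}q^{(\lambda,\lambda)/2},\qquad
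\Theta_{x,y}(\Omega)=\sum_{\lambda\in x,\ \mu\in y}q^{(\lambda,\lambda)/2}p^{(\lambda,\mu)}t^{(\mu,\mu)/2}. \]
Combining \eqref{sum}, Theorem~\ref{thm:orb} and \eqref{split} gives the following.

\begin{cor}\label{cor:theta}
For all $\beta,d,n$ as in Section~\ref{intro:def} we have
\[ \DT^g_{n,(\beta,d)}=\frac{(-1)^{n+1}}{N\epsilon^2}\Coeff_{q^{Q^2/2N}\,p^{n/N}\,t^{P^2/2N}}\left(\frac{\Theta_{x(Q),x(P)}}{\chi_{10}}\right). \]
\end{cor}

\subsection{The Weil representation}
Let $m\in\{1,2\}$, and let $\rho$ be the Weil representation of $\Gamma_m$ on the space $\BC[D^m]$ of functions on $D^m$. It is unitary, factors through $\Sp_{2m}(\BZ/N)$, and is given by
\begin{align*}
(\rho(n(B))w)(x)&=\e\big(\tr(B\,T(x))\big)\,w(x),\\
(\rho(J)w)(x)&=\mathrm{const}\cdot\sum_{y\in D^m}\e(-(x,y))\,w(y).
\end{align*}
Here $T(x)=\frac12((x_i,x_j))_{i,j}$. The vectors $\theta=(\theta_x)$ and $\Theta=(\Theta_{x,y})$ are modular of weight $10-k$ for $\rho$. On $\Gamma_1\times\Gamma_1$ the representation $\BC[D^2]$ is the tensor square of $\BC[D]$.

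We call $x\in D^m$ \emph{free} if the map $(\BZ/N)^m\to D$, $v\mapsto x\cdot v$ is injective. For $m=1$ this means that $x$ has order $N$. Let $\one\in\BC[D^m]$ be the constant function.

\begin{lem}\label{lem:cell}
The vector $\one$ is an eigenvector of $\Gamma_m^0(N)$. If $\rho(\gamma)\one$ is non-zero at a free element, then $\gamma\in n(B)\Gamma^0_m(N)$ for some $B$.
\end{lem}

\begin{proof}
For $h\in D$ and $u,v\in\BZ^m$ consider the Heisenberg operator
\[ (W_h(u,v)w)(x)=\e\big((h,x\cdot u)-\qq(h)\,u\cdot v\big)\,w(x-hv). \]
A check on $n(B)$ and $J$ shows $\rho(\gamma)W_h(u,v)\rho(\gamma)^{-1}=W_h(\gamma(u,v))$. Let $\mathsf B$ and $\mathsf D$ be the upper right and lower right blocks of $\gamma$. Since $\one$ is fixed by all $W_h(0,v)$, the vector $\rho(\gamma)\one$ is fixed by all $W_h(\mathsf Bv,\mathsf Dv)$. If $\gamma\in\Gamma^0_m(N)$, it is therefore constant.

If $\mathsf D$ is invertible modulo $N$, then $\gamma\in n(B)\Gamma^0_m(N)$ with $B\equiv\mathsf B\mathsf D^{-1}$. Otherwise there are a prime $\ell\,|\,N$ and a vector $v$ with $\mathsf Dv\equiv0$ and $\mathsf Bv\not\equiv0$ modulo $\ell$. For $h\in(N/\ell)D$ we have $\ell h=0$ and $\ell\qq(h)=0$. So $W_h(\mathsf Bv,\mathsf Dv)$ is multiplication by $\e((h,x\cdot\mathsf Bv))$. Every $x$ in the support of $\rho(\gamma)\one$ thus satisfies $(N/\ell)\,x\cdot\mathsf Bv=0$ and is not free.
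\end{proof}

Let $\mathsf W\subset\BC[D]$ be the space of $w$ such that, for every $\gamma\in\Gamma_1$, the value of $\rho(\gamma)w$ at a free element $x$ depends only on $\qq(x)$. Let $\mathsf W_0\subset\mathsf W$ be the subspace where all these values vanish. Both spaces are $\Gamma_1$-invariant.

\begin{lem}\label{lem:old}
Let $w\in\mathsf W$, $w'\in\mathsf W_0$ and $\gamma\in\Gamma_2$. Then $\rho(\gamma)(w\otimes w')$ and $\rho(\gamma)(w'\otimes w)$ vanish at all free pairs.
\end{lem}

\begin{proof}
\textbf{Case 1.} $N$ is squarefree. Then $\BC[D]$ is the exterior tensor product of the representations $\BC[D_\ell]$ of $\SL_2(\BZ/\ell)$, where $D_\ell\neq0$ is the $\ell$-part of $D$ for $\ell\,|\,N$. The delta function at $0$ does not span a subrepresentation of $\BC[D_\ell]$. So the delta functions at the non-zero elements generate $\BC[D_\ell]$. Hence the delta functions at the free elements generate $\BC[D]$, and $\mathsf W_0=0$.

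\medskip
\noindent\textbf{Case 2.} $N\in\{4,8\}$. Let $I=(N/2)D$. Then $\qq$ vanishes on $I$, and $I^\perp$ is the set of elements which are not free. Both $w'$ and its Fourier transform are supported on $I^\perp$. Hence $w'$ is invariant under translation by $I$.

By exchanging the factors it suffices to treat $w\otimes w'$. The group $\mathsf P$ preserves the space of functions which vanish at free pairs. By (a) we may therefore assume $\gamma=\gamma_c$. With $\check w=\rho(J)^{-1}w\in\mathsf W$ we have
\begin{equation}\label{gc}
\big(\rho(\gamma_c)(w\otimes w')\big)(x,y)=\mathrm{const}\cdot\sum_{u\in D}\e(-(x,u))\,\check w(u)\,w'(y-cu).
\end{equation}

Let $(x,y)$ be free. If $c$ is even, then $y-cu$ is free and every term vanishes. If $c$ is odd, only the elements $u\in y+I^\perp$ contribute, and they are free. The classes of $x$ and $y$ are linearly independent in $D/I^\perp$, which is the dual of $I$. So there is $h\in I$ with $(x,h)=1/2$ and $(y,h)=0$. For $u\in y+I^\perp$ we get $\qq(u+h)=\qq(u)$, hence $\check w(u+h)=\check w(u)$. The substitution $u\mapsto u+h$ therefore changes the sign of \eqref{gc}, and the sum is zero.
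\end{proof}

\subsection{Induced forms}
Define
\[ \psi(\tau)=\frac1{\eta_g(\tau/N)},\qquad\Psi(\Omega)=\frac1{\Phi_g(\Omega/N)}. \]
They have weights $-k-2$ and $-k$ for $\Gamma^0_1(N)$ and $\Gamma_2^0(N)$.

We claim that their characters are the eigencharacters of $\one$. For $m=1$ the eigencharacter is that of the theta series of $K^*$. It is the Kronecker symbol of $(-1)^k|D|$ evaluated at the lower right entry. By Lemma~\ref{lem:D}(ii), Table~\ref{table} and the transformation law of eta quotients, this is also the character of $\psi$. For $m=2$ we check the generators given by (b), rescaled by $N$. On $\Gamma_1^0(N)\times1$ the claim follows from Proposition~\ref{prop:Bor}(iii) and the case $m=1$. Under $\Omega\mapsto U\Omega U^t+NB$ both $\Psi$ and $\sum_{x,y}\Theta_{x,y}$ are invariant, and their weights have the same parity. This proves the claim.

For $h=\psi$ or $\Psi$ we can therefore form
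\[ \Ind(h)=\sum_{\gamma\in\Gamma^0_m(N)\backslash\Gamma_m}(h|\gamma)\,\rho(\gamma)^{-1}\one, \]
which is modular for $\rho$. In genus one this is a standard construction, see \cite{Sch}. For $x\in D^m$ let $h_{T(x)}$ be the part of the Fourier expansion of $h$ whose exponents agree modulo $\BZ$ with those of the theta series of $x$. By Lemma~\ref{lem:cell},
\begin{equation}\label{indfree}
\Ind(h)_x=N^{m(m+1)/2}\,h_{T(x)}\qquad\text{for free }x.
\end{equation}

\subsection{The identity in genus one}
Set
\[ F_1=\theta/\Delta,\qquad F_1^{\rm ind}=\epsilon\Ind(\psi),\qquad F_1^{\circ}=F_1-F_1^{\rm ind}. \]

\begin{prop}\label{prop:g1}
For every free $x\in D$ we have $\theta_x/\Delta=N\epsilon\,\psi_{T(x)}$. Hence $F_1$ and $F_1^{\rm ind}$ take values in $\mathsf W$, and $F_1^\circ$ takes values in $\mathsf W_0$.
\end{prop}

\begin{proof}
The second claim follows from the first by \eqref{indfree} and modularity. For the first, write $x=x(A)$. The rank of $A$ is well-defined modulo $N$.

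\medskip
\noindent\textbf{Step 1.} \emph{$A=A_j:=[\CO_S]-j[\pt]$.} This is the computation behind the eta products of \cite{BG,Pie}. The series $\sum_{j\bmod N}\theta_{x(A_j)}$ is a sum over the lifts $A'$ of all the $A_j$, taken modulo $\iota[\pt]$. The group $\mathsf T$ acts on these lifts by tensor product and preserves their norms. Each orbit has $N\epsilon$ elements and contains exactly one lift with trivial equivariant first Chern class.

By \eqref{HG} this lift is $[\CO_S]-\sum_iv^{(i)}$. Here $v^{(i)}\in\BZ^{m_i}$ is a virtual representation placed at the $i$-th orbifold point, taken modulo the regular representation. We have $j=\sum_i(N/m_i)|v^{(i)}|$, where $|v|=\sum_bv_b$. By \eqref{split} the exponent of $A'$ is
\[ 1-\frac aN+\sum_i\kappa_{m_i}(v^{(i)}),\qquad
\kappa_m(v)=\frac{|v|}m-v_0+\frac12\sum_{b\in\BZ/m}(v_b-v_{b+1})^2. \]
The generating function of $m$-cores \cite{GKS} is
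\[ \sum_{v\in\BZ^m/\BZ(1,\dots,1)}q^{\kappa_m(v)}=\prod_{l\geq1}\frac{(1-q^l)^m}{1-q^{l/m}}. \]
Comparing with \eqref{eta} gives $\sum_{j\bmod N}\theta_{x(A_j)}/\Delta=N\epsilon\,\psi$. The $N$ summands have distinct exponents modulo $\BZ$, so the claim follows.

\medskip
\noindent\textbf{Step 2.} \emph{The rank of $A$ is prime to $N$.} Tensor product with an equivariant topological line bundle is an isometry of $\Lambda'$ compatible with $\For$. So it does not change $\theta_{x(A)}$ or $\qq(x(A))$. By Step 1 the component $(F_1^\circ)_x$ vanishes if the rank is $1$ modulo $N$. The matrices in $\Gamma_1$ which are diagonal modulo $N$ act by $w(x)\mapsto\pm w(ux)$, where $u$ ranges over $(\BZ/N)^\times$. Since $F_1^\circ$ is modular, the claim follows.

\medskip
\noindent\textbf{Step 3.} \emph{The general case.} Let $(r,\xi,s)$ be the Mukai vector of $A$. By Step 2 we may assume $\gcd(r,N)>1$. Tensor product with the line bundle of class $b\in H^2(S,\BZ)^G$ replaces $s$ by
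\[ s(b)=s+b\cdot\xi+rb^2/2. \]

Let $\ell\,|\,N$ be prime, and suppose that $\ell$ divides $s(b)$ for all $b$. We first show $\ell\,|\,r$. If $N$ is a prime power this is our assumption. Otherwise $N=6$. Then $\ell^3$ divides $|D|$ by Table~\ref{table}. By Lemma~\ref{lem:D}(i) the form on $H^2(S,\BZ)^G$ is therefore non-zero modulo $\ell$, and polarizing $s(b)$ gives $\ell\,|\,r$. It follows that $A\in\ell(\Lambda^G)^*$, which contradicts the freeness of $x$. By the Chinese remainder theorem we may thus assume $\gcd(s,N)=1$.

If $S$ is a K3 surface, apply the product of the reflections in the $N$ orthogonal roots $[\CO_S\otimes\chi]\in\Lambda'$, where $\chi$ runs over the characters of $G$. It lifts the reflection in $[\CO_S]$, which takes $A$ to a class of rank $-s$. Now use Step 2.

If $S$ is abelian, apply the equivariant Fourier--Mukai transform. It takes $A$ to a class of rank $s$ on the dual surface. The dual surface has the same $\epsilon$ and $\eta_g$, and we use Step 2 there.
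\end{proof}

\subsection{The identity in genus two}
\begin{thm}\label{thm:g2}
For every free pair $(x,y)\in D^2$ we have
\[ \frac{\Theta_{x,y}}{\chi_{10}}=N\epsilon^2\,\Psi_{T(x,y)}. \]
\end{thm}

\begin{proof}
Let $F_2=\Theta/\chi_{10}$ and $F_2^{\rm ind}=\epsilon^2N^{-2}\Ind(\Psi)$. Both have weight $-k$ for $\rho$, and their poles lie on $\Gamma_2\CH$. By \eqref{indfree} we must show that
\[ h=(F_2-F_2^{\rm ind})_{x,y} \]
vanishes. We compute the polar parts along $\CH$.

By Lemma~\ref{lem:D}(iii) we have $\Theta=\theta(\tau)\otimes\theta(\sigma)+O(z^2)$. Hence by (c),
\[ F_2=\frac{F_1(\tau)\otimes F_1(\sigma)}{(2\pi iz)^2}+O(1). \]

By Proposition~\ref{prop:Bor}(ii) the poles of $\Psi$ lie on $\Gamma^0_2(N)\CH$. So $\Psi|\gamma$ has a pole along $\CH$ only if $\gamma\in\Gamma^0_2(N)(\Gamma_1\times\Gamma_1)$. These cosets are indexed by pairs $(\gamma',\gamma'')$ in $\Gamma_1^0(N)\backslash\Gamma_1$. For such a pair Proposition~\ref{prop:Bor}(iii) gives
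\[ \Psi|(\gamma',\gamma'')=\frac{N^2\,(\psi|\gamma')(\tau)\,(\psi|\gamma'')(\sigma)}{(2\pi iz)^2}+O(1). \]
There is no simple pole because the left hand side is even in $z$. Therefore
\[ F_2^{\rm ind}=\frac{F_1^{\rm ind}(\tau)\otimes F_1^{\rm ind}(\sigma)}{(2\pi iz)^2}+O(1). \]

For $\gamma\in\Gamma_2$ the function $h|\gamma$ is the $(x,y)$-component of $\rho(\gamma)(F_2-F_2^{\rm ind})$. So its polar part along $\CH$ is $(2\pi iz)^{-2}$ times the value at $(x,y)$ of
\[ \rho(\gamma)\big(F_1^\circ(\tau)\otimes F_1(\sigma)+F_1^{\rm ind}(\tau)\otimes F_1^\circ(\sigma)\big). \]
This value is zero by Proposition~\ref{prop:g1} and Lemma~\ref{lem:old}. Hence $h$ has no poles. It is a holomorphic Siegel modular form of weight $-k<0$ for the principal congruence subgroup of level $N$. By the Koecher principle $h=0$.
\end{proof}

For involutions of K3 surfaces, relations between $\Phi_g$, $\chi_{10}$ and genus two theta functions appear in the work of Dabholkar and Gaiotto \cite{DG}.

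\subsection{Proof of Theorem~\ref{thm:main}}
We show that the pair $(x(Q),x(P))$ is free. Suppose that $iQ+jP\in N(\Lambda^G)^*$. Pairing with $[\pt]$ gives $N\,|\,i$. Pairing with $[\CO_S]$ and with $H^2(S,\BZ)^G$ then shows that $N$ divides $jn$ and $j\dv(\beta)$. By our hypothesis $N\,|\,j$. So the pair is free by Lemma~\ref{lem:D}(i).

Corollary~\ref{cor:theta} and Theorem~\ref{thm:g2} now give
\begin{align*}
\DT^g_{n,(\beta,d)}&=(-1)^{n+1}\Coeff_{q^{Q^2/2N}p^{n/N}t^{P^2/2N}}(\Psi)\\
&=(-1)^{n+1}\Coeff_{q^{Q^2/2}p^{n}t^{P^2/2}}(1/\Phi_g).
\end{align*}
By \eqref{Gram} this is the claim. \qed

\begin{example}
Let $g$ be an involution of a K3 surface, and let $\beta^2=0$ and $d=1$. By \eqref{Phi} the coefficient of $q^0t^0$ in $1/\Phi_g$ is
\[ 8p^{-1}+32+8p+\frac{64p}{(1-p)^2}=8p^{-1}+32+72p+128p^2+\cdots. \]
On the other hand $K=E_8(2)$, and the cosets $x(Q)$ and $x(P)$ each have $16$ minimal vectors. For a free pair the coefficient of $qt$ in $\Theta_{x(Q),x(P)}$ is
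\[ 128+64(p+p^{-1})\qquad\text{or}\qquad112(p^{1/2}+p^{-1/2})+16(p^{3/2}+p^{-3/2}) \]
for $n$ even or odd. Multiplying by $\frac12p/(1-p)^2$ and taking the coefficient of $p^{n/2}$ gives $8,32,72,128$ for $n=-1,0,1,2$. This agrees with Theorem~\ref{thm:g2}.
\end{example}

\end{document}
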